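\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conj}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On isotropic and numerical equivalence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vishik's theorem that isotropic and numerical
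equivalence of cycles modulo $p$ agree over a flexible field of characteristic
zero. One argument covers all primes and all dimensions. It needs only
resolution of singularities, Bertini's theorem and classical intersection
theory, and makes no use of cohomological operations or algebraic cobordism.
\end{abstract}

\section{Introduction}

Over a field which is not algebraically closed, there is a simple reason why all
intersection numbers of a cycle may be divisible by a prime $p$: the cycle may
lie on an \emph{anisotropic} variety, one with no closed point of degree prime
to $p$. Factoring out such cycles gives the \emph{isotropic Chow groups}
$\Ch^*_{k/k}$, which govern the pure part of Vishik's theory of isotropic
motives \cite{Iso}. Vishik predicted that once the ground field has infinitely
many free parameters, there is no other reason for numerical triviality
modulo $p$.

\begin{conj}[{\cite[Conjecture 4.7]{Iso}}]
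\label{conj}
Over a flexible field $k$, the natural map $\Ch^*_{k/k}\to\Ch^*_{Num}$ is an
isomorphism.
\end{conj}

After the low-dimensional cases of \cite{Iso}, he established this in
\cite[Theorem 2.3]{IN} for
\begin{itemize}
\item[$(1)$] varieties $X$ with $\dim X\leq 2p$;
\item[$(2)$] cycles of dimension less than $p$;
\item[$(3)$] cycles of codimension $r\leq p$, when $\dim X<p^2-p+r$.
\end{itemize}
The restrictions there come from realising the cycle as a Chern class and then
applying Adams and Steenrod operations. Later he proved the whole Conjecture
\cite[Theorem 4.12]{Mor}; a recent summary of that argument is in
\cite[Section 2]{BP}. Its decisive step is to represent a numerically trivial
class by a map $Z\to X$ for which all polynomials in the Chern classes of $Z$
have numerically trivial push-forwards. This step
\cite[Propositions 4.1 and 4.3]{Mor} rests on algebraic cobordism, the projector
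defining the Brown--Peterson theory, the classification of multiplicative
operations, and the Riemann--Roch theorem for them.

The aim of this article is to prove the whole Conjecture, and with it
$(1)$--$(3)$, without any of these tools (Theorem \ref{main}). There are two
simplifications. The main one is that the decisive step follows from linear
algebra. The unwanted characteristic classes of $Z\to X$ are measured by the
Chern numbers of the intersections of $Z$ with cycles forming a dual basis, and
these same intersections can be used to cancel them (Proposition \ref{kill}).
The second is to embed $Z$ so that its normal bundle has total Chern class $1$
modulo $p$. One blow-up then turns the cycle into a power of a single divisor
class (Proposition \ref{power}). This replaces the flag variety and the
deformation to the normal cone used in \cite{Mor}.

The overall plan is Vishik's. So are the use of a Grassmannian and of a
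projective completion in Section \ref{construction} (see \cite[Section 4]{Mor}
and \cite[Section 2]{BP}) and the generic section argument of Proposition
\ref{generic} (see \cite[Proposition 4.15]{Iso} and \cite[Proposition 4.5]{Mor}).
Using $q-1$ copies of a bundle in place of its negative is a device from
\cite[Proposition 6.1]{IN}. Lemma \ref{move} is a version of Hironaka's moving by
linkage \cite{Hi68}, carried out on the blow-up of a graph, a space also used by
Koll\'ar and Voisin \cite{KV}. The induction in Proposition \ref{kill} is in the
spirit of Conner and Floyd's treatment of characteristic numbers of maps
\cite[\S 17]{CF}. No result of these works is assumed in the proof. The method of
\cite{Mor} also applies to Morava K-theories, which we do not consider.

\section{Isotropic Chow groups}

We fix a prime $p$ and a field $k$ of characteristic zero, and put $\Ch=\CH/p$.
All Chern classes and all degrees of zero-cycle classes are taken modulo $p$.
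Varieties are equidimensional, but may be disconnected or empty. The field $k$ is
\emph{flexible} if $k=k_0(t_1,t_2,\ldots)$ for a subfield $k_0$ and an infinite
sequence of independent variables $t_i$.

\begin{definition}
A scheme of finite type over $k$ is \emph{anisotropic} if $p$ divides the degree
of each of its closed points. A class in $\Ch_*(X)$ is \emph{anisotropic} if it
is a proper push-forward from an anisotropic scheme. The quotient of $\Ch(X)$ by
these classes is denoted $\Ch_{k/k}(X)$.
\end{definition}

\begin{definition}
Let $X$ be smooth and projective. A class $u\in\Ch_d(X)$ is \emph{numerically
trivial}, written $u\sim0$, if $\deg(u\cdot y)=0$ for all $y\in\Ch^d(X)$. The
quotient of $\Ch(X)$ by these classes is denoted $\Ch_{Num}(X)$.
\end{definition}

By the projection formula, numerical triviality is preserved by pull-backs and
push-forwards between smooth projective varieties, and anisotropic classes are
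numerically trivial. We prove the converse of the last assertion.

\begin{theorem}
\label{main}
Let $X$ be a smooth projective variety over a flexible field $k$. Then every
numerically trivial class in $\Ch_*(X)$ is anisotropic. Thus
$\Ch^*_{k/k}(X)=\Ch^*_{Num}(X)$.
\end{theorem}

We will use the following standard facts. In (A) and (B), $X$ is smooth and
projective.

\begin{itemize}
\item[(A)] \emph{Resolution.} Every class in $\Ch_d(X)$ equals $f_*[Z]$ for some
map $f:Z\to X$ from a smooth projective variety of dimension $d$. We then say
that $f$ \emph{represents} the class. Indeed, modulo $p$ a cycle is a sum of
integral subvarieties, with repetitions allowed, and we take the disjoint union
of their resolutions \cite{Hi64}.

\item[(B)] \emph{Twisting.} Tensoring a vector bundle with the $p$-th power of a
line bundle does not change its Chern roots modulo $p$, and so does not change
its Chern classes. In particular, every element of $\Ch^1(X)$ is the hyperplane
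class of some projective embedding.

\item[(C)] \emph{Bertini's theorem} \cite{Kl}. Let $R\to\pp^l$ be a map from a
quasi-projective scheme, and let $R'$ be the pre-image of a general linear
subspace of codimension $n$. Then $\dim R'\leq\dim R-n$, where
$\dim\emptyset=-\infty$. If $R$ is smooth, then $R'$ is smooth of pure
codimension $n$. As $k$ is infinite, general subspaces exist over $k$.

\item[(D)] \emph{Blow-ups.} Let $\pi:B\to P$ be the blow-up of a smooth variety
along a smooth closed subvariety $C$ of codimension $r\geq1$, with normal bundle
$N$. Let $\iota:E\to B$ be the exceptional divisor, $\rho:E\to C$ its projection,
and $h=-[E]$. Then $\zeta=\iota^*h$ is $c_1(O_E(1))$, so that
\[
h^r=-\iota_*(\zeta^{r-1})\qquad\text{and}\qquad\pi_*(h^r)=-[C].
\]
Moreover, $\pi^*[C]=\iota_*c_{r-1}\bigl(\rho^*N/O_E(-1)\bigr)$ by
\cite[Proposition 6.7(a)]{Fu}.
\end{itemize}

\section{An outline of the proof}

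Represent a numerically trivial class $u$ by $f:Z\to X$. We may add to $Z$
components of the form $M\times W$, with $\dim M>0$, which map to $X$ through
$W$. This does not change $u$, but it changes the push-forwards of the Chern
classes of $Z$. For example, if $Z$ is a curve with $\deg c_1(T_Z)\neq0$, then
$X$ has a zero-cycle $W$ of degree $-1$ modulo $p$, and adding $Z\times W$
cancels $\deg c_1(T_Z)$. In Section \ref{chern} we cancel all characteristic
classes numerically in this way, taking for $M$ transversal intersections of $Z$
with other cycles.

In Section \ref{construction} we embed the resulting $Z$ in a variety $P$ over
$X$, so that $[Z]$ is numerically trivial on $P$ and the normal bundle has total
Chern class $1$. By (D), the class $-[Z]$ becomes a power $h^r$ of a divisor
class on the blow-up of $P$ along $Z$. In Section \ref{final} we represent $h^r$
by a generic linear section, which turns out to be anisotropic. Only this last
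step uses flexibility.

\section{Transversality and Chern classes}
\label{chern}

Two maps $f:Z\to X$ and $g:Y\to X$ of smooth varieties are \emph{transversal} if
the map of bundles $(df,-dg):T_Z\oplus T_Y\to T_X$ on $M=Z\times_XY$ is
surjective. Its kernel at a geometric point is the tangent space of $M$. So an
equivalent condition is that $M$ be smooth of pure dimension
$\dim Z+\dim Y-\dim X$. For transversal maps of smooth projective varieties we
have
\begin{gather}
[T_M]=\pr_Z^*[T_Z]+\pr_Y^*\bigl([T_Y]-g^*[T_X]\bigr)\quad\text{in }K_0(M),
\label{tangent}\\
\deg(\pr_Z^*\alpha\cdot\pr_Y^*\beta)=\deg(f_*\alpha\cdot g_*\beta)
\quad\text{for }\alpha\in\Ch(Z),\ \beta\in\Ch(Y).
\label{degree}
\end{gather}
The second identity is the projection formula for $f\times g$, because
$[M]=(f\times g)^*[\Delta_X]$.

\begin{lemma}
\label{move}
Let $f:Z\to X$ be a map of smooth projective varieties. Then every class
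$y\in\Ch_e(X)$ is represented by a map transversal to $f$.
\end{lemma}

\begin{proof}
For a map $g:Y\to X$ from a smooth variety, let $\Sigma(g)\subset Y$ be the image
of the locus in $Z\times_XY$ where transversality fails. It is closed, since $Z$
is projective. Suppose that $g$ represents $y$ and that $\Sigma(g)\neq\emptyset$.
In particular, $n=\dim X\geq1$. It is enough to find another representative for
which $\Sigma$ has smaller dimension.

Let $B$ be the blow-up of $Y\times X$ along the graph of $g$, and let $b:B\to X$
be the projection. Away from the exceptional divisor $E$, the map $b$ is smooth.
On $E$ it restricts to $g\circ\rho$, where $\rho:E\to Y$ is a $\pp^{n-1}$-bundle.
Hence the image of $db$ at a geometric point $x$ of $E$ contains the image of
$dg$ at $\rho(x)$. It follows that $\Sigma(b)\subset\rho^{-1}(\Sigma(g))$, and so
\[
\dim\Sigma(b)\leq\dim\Sigma(g)+n-1.
\]

By (B), we can embed $B$ in a projective space with hyperplane class
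$-[E]\in\Ch^1(B)$. Let $Y'\subset B$ be a general linear section of codimension
$n$, and put $g'=b|_{Y'}$. Apply (C) to $B$, to the smooth variety
$Z\times_X(B\setminus\Sigma(b))$, and to $\Sigma(b)$. We find, respectively, that
$Y'$ is smooth, that $g'$ is transversal to $f$ outside $\Sigma(b)$, and that
$\dim(Y'\cap\Sigma(b))<\dim\Sigma(g)$. Therefore $\dim\Sigma(g')<\dim\Sigma(g)$.
By (D), $g'_*[Y']=-g_*[Y]=-y$. So the disjoint union of $p-1$ copies of $g'$ is
the required representative.
\end{proof}

A \emph{Chern polynomial of weight $i$} is a homogeneous element
$\phi\in\ff_p[c_1,c_2,\ldots]$ of degree $i$, where $c_j$ has degree $j$. The
case $i=0$ is included. For such a $\phi$ and virtual bundles $V,V'$, the Whitney
formula gives
\begin{equation}
\label{whitney}
\phi(V+V')=\phi(V)+\sum_s\phi'_s(V)\,\phi''_s(V'),
\qquad\text{with all $\phi'_s$ of weight less than $i$.}
\end{equation}

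\begin{proposition}
\label{kill}
Let $X$ be smooth and projective, and let $u\in\Ch_d(X)$ be numerically trivial.
Then $u$ has a representative $f:Z\to X$ such that $f_*\phi(T_Z)\sim0$ for every
Chern polynomial $\phi$.
\end{proposition}

\begin{proof}
Any representative satisfies the condition in weight $0$, because $u\sim0$, and
in weights greater than $d$, for reasons of dimension. Let $1\leq i\leq d$, and
suppose that $f$ satisfies it in all weights less than $i$. We will modify $f$ so
that it satisfies the condition in all weights up to and including $i$.

The classes $f_*\phi(T_Z)$, with $\phi$ of weight $i$, span a finite-dimensional
subspace of $\Ch_{Num}(X)$. Choose $w_1,\ldots,w_m\in\Ch_{d-i}(X)$ giving a basis
of it. By the definition of numerical equivalence, the linear forms
$\deg(w_j\cdot-)$ on $\Ch^{d-i}(X)$ are linearly independent. So there are
classes $y_1,\ldots,y_m\in\Ch^{d-i}(X)$ with $\deg(w_j\cdot y_l)=\delta_{jl}$.
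For $\phi$ of weight $i$ we then have
\begin{equation}
\label{expand}
f_*\phi(T_Z)\sim\sum_j\deg\bigl(f_*\phi(T_Z)\cdot y_j\bigr)\,w_j.
\end{equation}

By Lemma \ref{move}, we can represent $y_j$ by a map $g_j:Y_j\to X$ transversal
to $f$. Then $M_j=Z\times_XY_j$ is a smooth projective variety of dimension $i$.
We claim that its Chern numbers are the coefficients in \eqref{expand}:
\begin{equation}
\label{numbers}
\deg\phi(T_{M_j})=\deg\bigl(f_*\phi(T_Z)\cdot y_j\bigr)
\qquad\text{for all $\phi$ of weight $i$.}
\end{equation}
Indeed, by \eqref{tangent}, \eqref{whitney} and \eqref{degree}, the two sides
differ by a sum of terms $\deg\bigl(f_*\phi'(T_Z)\cdot g_{j*}\beta\bigr)$, with
$\beta\in\Ch(Y_j)$ and $\phi'$ of weight less than $i$. These terms vanish by the
assumption on $f$.

Now represent $-w_j$ by a map $W_j\to X$, and consider the composition
\[
f_j:M_j\times W_j\longrightarrow W_j\longrightarrow X,
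\]
whose source has dimension $d$. The push-forward to $W_j$ kills every external
product $\alpha\times\beta$ in which $\alpha$ has codimension less than
$i=\dim M_j$. So \eqref{whitney}, applied to $T_{M_j}+T_{W_j}$, gives
\[
f_{j*}\phi(T_{M_j\times W_j})=
\begin{cases}
0&\text{if $\phi$ has weight less than $i$},\\
-\deg\phi(T_{M_j})\cdot w_j&\text{if $\phi$ has weight $i$}.
\end{cases}
\]
Replace $f$ by the disjoint union of $f,f_1,\ldots,f_m$. By the first line,
nothing changes in weights less than $i$. In particular, the new map still
represents $u$. By the second line, together with \eqref{expand} and
\eqref{numbers}, the condition now holds in weight $i$ as well.
\end{proof}

\section{The Main construction}
\label{construction}

We now convert such a representative into a power of a divisor class.

\begin{proposition}
\label{power}
Let $f:Z\to X$ be a map of smooth projective varieties such that
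$f_*\phi(T_Z)\sim0$ for every Chern polynomial $\phi$. Then there are a smooth
projective variety $R$, a map $\sigma:R\to X$, a class $h\in\Ch^1(R)$ and an
integer $r\geq1$ such that
\[
h^r\sim0\qquad\text{and}\qquad\sigma_*(h^r)=-f_*[Z].
\]
\end{proposition}

\begin{proof}
Choose a very ample line bundle $L$ on $Z$ such that $T_Z\otimes L^p$ is globally
generated. Then $T_Z\otimes L^p$ is the pull-back of the universal quotient
bundle $Q$ under a map from $Z$ to a Grassmannian $\Gr$. Together with $f$ and
the embedding $Z\subset\pp^l$ given by $L^p$, this defines a closed embedding
\[
Z\subset X'=X\times\Gr\times\pp^l.
\]
By (B), we have $c(Q)|_Z=c(T_Z)$ and $c_1(O(1))|_Z=0$, where $c=1+c_1+\cdots$ is
the total Chern class. The $\Ch^*(X)$-algebra $\Ch^*(X')$ is generated by the
Chern classes of $Q$ and $O(1)$ \cite[Theorem 3.3 and Proposition 14.6.5]{Fu}.
Hence every class on $X'$ restricts on $Z$ to a sum of terms
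$f^*x\cdot\phi(T_Z)$. Each such term has degree $\deg(x\cdot f_*\phi(T_Z))=0$.
Thus $[Z]\sim0$ on $X'$.

Let $q>\dim Z$ be a power of $p$. On $X'$ consider the bundle
\[
V=Q\oplus T_{X'}^{\oplus(q-1)}\oplus O,
\]
and let $P=\pp(V\oplus O)$ be the projective completion of its total space. The
zero section embeds $X'$ in $P$ with normal bundle $V$. Pushing forward along it,
we get $[Z]\sim0$ on $P$. The normal bundle $N$ of $Z$ in $P$ has rank $r\geq1$,
and in $K_0(Z)$ we have
\[
[N]=[T_{X'}|_Z]-[T_Z]+[V|_Z]=q\,[T_{X'}|_Z]+[Q|_Z]-[T_Z]+[O].
\]
Therefore $c(N)=c(T_{X'}|_Z)^q=1$, because $(1+x)^q=1+x^q$ modulo $p$ and
$q>\dim Z$.

Let $\pi:R\to P$ be the blow-up along $Z$, with $E$, $h$ and $\zeta$ as in (D).
Since $c(N)=1$, the bundle $\rho^*N/O_E(-1)$ has total Chern class
$(1-\zeta)^{-1}$. So (D) gives
\[
\pi^*[Z]=\iota_*(\zeta^{r-1})=-h^r,
\]
and hence $h^r\sim0$. As $\pi_*(h^r)=-[Z]$, we can take for $\sigma$ the
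composition $R\to P\to X'\to X$.
\end{proof}

\section{Proof of the Main Theorem}
\label{final}

Let $k$ be flexible, and let $u\in\Ch_d(X)$ be numerically trivial. By
Propositions \ref{kill} and \ref{power}, we have $u=-\sigma_*(h^r)$ with
$h^r\sim0$. Proper push-forwards of anisotropic classes are anisotropic, so it
remains to prove the following.

\begin{proposition}
\label{generic}
Let $R$ be a smooth projective variety over a flexible field $k$, let
$h\in\Ch^1(R)$, and let $r\geq1$. If $h^r\sim0$, then $h^r$ is the class of a
smooth anisotropic closed subvariety of $R$.
\end{proposition}

\begin{proof}
By (B), we may assume that $R\subset\pp^l_k$ and that $h$ is the hyperplane
class. Write $k=k_0(t_1,t_2,\ldots)$. After absorbing finitely many variables
into $k_0$, the variety $R$ is obtained by extension of scalars from a smooth
$R_0\subset\pp^l_{k_0}$. Extension of scalars preserves intersection numbers, so
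$h^r\sim0$ on $R_0$ too.

Let $S\subset R$ be cut out by $r$ linear forms whose coefficients are the first
$r(l+1)$ variables. For $m\geq r(l+1)$, regard $t_1,\ldots,t_m$ as coordinates on
$\aaa^m$. The same equations then define a subscheme
\[
I_m\subset R_0\times\aaa^m.
\]
At each point of $R_0$ they impose $r$ independent linear conditions on the
$t_i$. So $I_m$ is a vector bundle of rank $m-r$ over $R_0$. The generic fibre
$S_m$ of $I_m\to\aaa^m$ is a model of $S$ over $k_m=k_0(t_1,\ldots,t_m)$. It is
regular, hence smooth, and has pure codimension $r$ in $(R_0)_{k_m}$. Thus its
class is $h^r$.

Both pull-backs
\[
\Ch^*(R_0)\longrightarrow\Ch^*(I_m)\longrightarrow\Ch^*(S_m)
\]
are surjective. For the first this is homotopy invariance
\cite[Theorem 3.3]{Fu}, and for the second one takes closures of cycles. So every
zero-cycle class on $S_m$ is the restriction of some $y\in\Ch_r(R_0)$, and its
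degree over $k_m$ is $\deg(h^r\cdot y)=0$. Finally, each closed point of $S$
descends to a zero-cycle of the same degree on some $S_m$. Hence $S$ is
anisotropic, and $[S]=h^r$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The dual classes $y_j$ in Proposition \ref{kill} exist because $\ff_p$ is a
field. Some use of this fact is unavoidable, since the analogue of Theorem
\ref{main} with $\zz/p^2$-coefficients is false \cite[Section 2]{Prim}.
\end{remark}

\end{document}
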